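\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tcolorbox}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}

\title{Deterministic Truthful MMS Allocations for Chores:\\
The Ratio $n$ Is Optimal for Ordinal and for Non-Bossy Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

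\begin{document}
\maketitle

\begin{abstract}
We consider deterministic truthful mechanisms that divide $m$ indivisible chores among $n$ agents with additive costs, and ask how well they can approximate the maximin share (MMS).
Giving all chores to one fixed agent achieves the ratio $n$.
Aziz, Li, and Wu (Math.\ Program.\ 2024) achieved $O(\log(m/n))$, and Lin, Tao, Wu, and Zhang (2026) recently achieved $1.97$ by using randomization.
It has remained open whether a constant ratio is possible without randomization.
We prove that the trivial ratio $n$ is optimal, for every $n$, in two standard classes of deterministic truthful mechanisms.
The first class consists of all ordinal mechanisms, which is the model of Aziz, Li, and Wu.
The second consists of all non-bossy mechanisms, and contains every group-strategyproof mechanism.
Neither result assumes neutrality or efficiency.
In both classes, randomization therefore lowers the best ratio from $n$ to less than $2$.
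We do not settle the case of mechanisms that are both cardinal and bossy.
We do show that such mechanisms can achieve $(n+1)/2$ for $n\ge9$ if a chore may be assigned more than once.
\end{abstract}

\section{Introduction}

A basic task in fair division is to distribute a set $M$ of $m$ indivisible chores among a set $N$ of $n$ agents who disagree about how costly the chores are.
Every chore has to be done, and no money changes hands.
We assume throughout that costs are additive.

The most widely used share-based benchmark for this task is the maximin share (MMS) of Budish~\cite{Bud11}.
It is the cost of the worst bundle in the agent's best partition of the chores into $n$ bundles.
An allocation is $\alpha$-MMS if no agent bears more than $\alpha$ times her share.
Exact MMS allocations may fail to exist~\cite{ARSW17}, but $13/11$-MMS allocations always do~\cite{HS23}.
At the other extreme, every allocation is $n$-MMS.

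When costs are private, we also want the mechanism to be truthful, so that no agent gains by misreporting.
Aziz, Li, and Wu~\cite{ALW24} gave a deterministic truthful $O(\log(m/n))$-MMS mechanism in which the agents pick fixed numbers of chores one after another.
The mechanism is \emph{ordinal}: it uses only the agents' rankings of the chores.
They also showed that their bound is optimal among picking mechanisms of this form.
For two agents, Li et al.~\cite{LTW+25} determined the optimal deterministic ratio, $2-1/\lfloor m/2\rfloor$.
Their proof rests on the characterization of two-agent truthful mechanisms by Amanatidis et al.~\cite{ABCM17}, and no such characterization is known for three or more agents.

Lin, Tao, Wu, and Zhang~\cite{LTWZ26} recently obtained constant ratios by relaxing the incentive requirement to truthfulness in expectation (TIE).
They gave a TIE mechanism that is $1.97$-MMS in every realization.
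They also gave an ordinal $(2-1/n)$-MMS mechanism in which each agent receives each chore with probability $1/n$, so that not even a coalition can change its expected costs.
The evidence that randomization is needed, however, comes from two agents, where the trivial ratio is itself a constant.
To our knowledge, no superconstant lower bound was known beyond picking mechanisms.

\begin{center}\begin{minipage}{0.98\linewidth}
\noindent\textbf{Main Question.}
\textit{Is randomization necessary for a constant ratio? More basically, can a deterministic truthful mechanism guarantee any fixed ratio below $n$ for all numbers of chores?}
\end{minipage}\end{center}

\subsection{Our Results}

We answer both questions, for every $n$, in two classes of mechanisms.
The first is the ordinal model of Aziz, Li, and Wu.

\begin{tcolorbox}[colback=gray!15,colframe=gray!15]
\textbf{Result 1} (Theorem~\ref{thm:ordinal}).
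\emph{For every $n\ge2$ and $\varepsilon>0$, and all sufficiently large $m$, no deterministic truthful ordinal mechanism is $(n-\varepsilon)$-MMS.}
\end{tcolorbox}

Our main result allows the mechanism to use the numerical costs in any way.
It assumes that the mechanism is \emph{non-bossy}~\cite{SS81}: an agent who does not change her own bundle cannot change anyone else's.
We need this only on profiles without ties.
There it holds for every mechanism that no pair of agents can manipulate, and in particular for every group-strategyproof mechanism.

\begin{tcolorbox}[colback=gray!15,colframe=gray!15]
\textbf{Result 2} (Theorem~\ref{thm:nonbossy}).
\emph{For every $n\ge2$ and $\varepsilon>0$, and all sufficiently large $m$, no deterministic truthful non-bossy mechanism is $(n-\varepsilon)$-MMS.}
\end{tcolorbox}

Both bounds are tight, because giving everything to agent $1$ is truthful, ordinal, non-bossy, and $n$-MMS.
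Table~\ref{tab:summary} compares them with the randomized guarantees.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
Class of truthful mechanisms & Randomized~\cite{LTWZ26} & Deterministic\\
\midrule
Ordinal & $\le 2-1/n$ & $n$ (Result 1)\\
Non-bossy, or group-strategyproof & $\le 2-1/n$ & $n$ (Result 2)\\
Unrestricted & $\le1.97$ & open for $n\ge3$\\
\bottomrule
\end{tabular}
\caption{The best MMS ratio that holds for all $m$. For randomized mechanisms, fairness holds in every realization and the other properties hold in expectation.}
\label{tab:summary}
\end{table}

The obstruction is not specific to MMS.
In both classes we find a large set of chores, and reports of $n-1$ agents, such that the remaining agent receives almost the whole set whatever she reports.
This also rules out envy-freeness up to any fixed number of chores (Corollary~\ref{cor:ef}).

The method applies to goods as well.
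Babaioff and Manaker Morag~\cite{BM25} proved fairness impossibilities for truthful mechanisms that are non-bossy and neutral, and asked whether neutrality can be dropped.
Appendix~\ref{app:goods} does so for envy-freeness up to any fixed number of goods, when all goods must be allocated.

Our results leave open the mechanisms that are both cardinal and bossy.
Section~\ref{sec:limit} shows that this case is different in nature.
Result~1 remains true if a chore may be assigned to several agents, but in that model a cardinal and bossy rule achieves $(n+1)/2$ for $n\ge9$.

\subsection{A Technical Overview}

We do not characterize truthful mechanisms.
Instead we study \emph{menus}: the other agents' reports determine a family of bundles, and the agent receives her cheapest one.
A ratio below $n$ means that every menu lets her avoid a fixed positive fraction of every large set of chores.

\paragraph{Hiding a Chore That Everyone Dislikes.}
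We look for a chore that all agents avoid at once.
It is not enough to let all of them dislike one chore, since any $n-1$ reports then reveal it and the last agent's menu can force it on her.
We therefore hide it among decoys, and hide the decoys among further decoys.
Given the other reports, every chore that an agent dislikes is then a random element of a much larger pool.
She can avoid all of these chores provided that her menu is \emph{tame}, meaning that avoiding a few chores never forces her to take very many others.
The menus of a fair truthful ordinal mechanism are tame, which gives Result~1.

\paragraph{Using a Menu That Is Not Tame to Remove an Agent.}
Cardinal menus need not be tame, and here we use the geometry of the menu.
Consider the reports for which an agent keeps her current bundle.
Under non-bossiness, this set of reports does not change as long as every other agent strongly prefers her own current bundle.
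By duality, the edge directions of the menu at the current bundle do not change either.
Bundles are $0/1$ vectors, so the direction of an edge determines its other endpoint.
If some menu is not tame, we find such an edge along which the agent discards a large set $W$.
She can discard $W$ however much the others dislike it, so the other $n-1$ agents must divide $W$ among themselves.
Induction on $n$ gives Result~2.

\subsection{Related Work}

\paragraph{Deterministic Truthful Mechanisms.}
The closest results for chores are those of~\cite{ALW24,LTW+25} described above.
Every two-agent mechanism that allocates all chores is non-bossy, so Result~2 extends the limiting form of the bound in~\cite{LTW+25} to all $n$.
For goods, Babaioff and Manaker Morag~\cite{BM25} showed that truthful, non-bossy, and neutral mechanisms let the agents pick fixed quotas in a fixed order.
Neutrality, which forbids using the names of the items, is a strong restriction.
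It excludes fixed endowments, trades between endowments, and choices among prescribed bundles, all of which Result~2 covers.
Non-bossiness and its relation to group strategyproofness are classical themes in house allocation~\cite{Sve99,Pap00}.

\paragraph{Randomized Truthful Mechanisms.}
For goods, TIE mechanisms were shown to guarantee a $1/n$ fraction of the MMS by Bu and Tao~\cite{BT25}, an $\Omega(1/\log n)$ fraction by Babaioff, Feige, and Manaker Morag~\cite{BFM26}, and a $1/6$ fraction by Ma, Tao, and Wang~\cite{MTW26}.
The ratio of TIE mechanisms is bounded away from $1$ both for chores~\cite{LTWZ26} and for goods~\cite{BF26}.

\paragraph{Ordinal Algorithms without Incentives.}
Rankings alone suffice for the ratios $5/3$~\cite{ALW24} and $8/5$~\cite{FH23}.
Result~1 is therefore caused by incentives rather than by a lack of information.

\section{Preliminaries}

Let $N=[n]$.
We identify an additive cost function $c$ with a vector in $\R^M_{\ge0}$, so that $c(Y)=c\cdot\one_Y$, where $\one_Y$ is the indicator vector of the bundle $Y\subseteq M$.
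We abbreviate $Y\cup\{e\}$ and $Y\setminus\{e\}$ to $Y+e$ and $Y-e$.

\begin{definition}[Fairness]
The maximin share $\mu(c)$ is the minimum of $\max_{j}c(Y_j)$ over all partitions $(Y_1,\ldots,Y_n)$ of $M$.
Bundles $(X_1,\ldots,X_n)$ are $\alpha$-MMS if $c_i(X_i)\le\alpha\cdot\mu(c_i)$ for all $i$.
They are EF$\ell$ if, for all $i,j$, one can remove at most $\ell$ chores from $X_i$ so that its $c_i$-cost is at most $c_i(X_j)$.
\end{definition}

Clearly $c(M)\le n\cdot\mu(c)$, and $c(e)\le\mu(c)$ for every chore $e$.

A cost function is \emph{strict} if distinct bundles have distinct costs.
In particular, every chore then has positive cost.
A strict $c$ \emph{refines} $z\in\R^M_{\ge0}$ if $z(Y)<z(Y')$ implies $c(Y)<c(Y')$.
If $b$ is strict and $\eta>0$ is small enough, then $z+\eta b$ compares bundles first by $z$ and then by $b$.
It is thus strict and refines $z$.

We impose all requirements only on profiles of strict costs.
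This makes the lower bounds stronger, as any mechanism can be restricted to these profiles.
A \emph{rule} is a deterministic map from strict profiles $\bc=(c_1,\ldots,c_n)$ to tuples of bundles $\bX(\bc)=(X_1(\bc),\ldots,X_n(\bc))$.
It is \emph{covering} if the union of the bundles is always $M$, and it is a \emph{mechanism} if the bundles always partition $M$.
A rule is $\alpha$-MMS, or EF$\ell$, if each output is so for the reported costs.

\begin{definition}[Properties of rules]
In the following, $i$, $\bc$, and the alternative strict report $\widehat c_i$ are arbitrary.
A rule is
\begin{itemize}
\item \emph{truthful} if $c_i(X_i(\bc))\le c_i(X_i(\widehat c_i,\bc_{-i}))$;
\item \emph{ordinal} if $X_i(\bc)=X_i(\widehat c_i,\bc_{-i})$ whenever $c_i$ and $\widehat c_i$ rank the single chores in the same way;
\item \emph{non-bossy} if $X_i(\bc)=X_i(\widehat c_i,\bc_{-i})$ implies $\bX(\bc)=\bX(\widehat c_i,\bc_{-i})$.
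\end{itemize}
\end{definition}

Our notion of an ordinal rule includes every rule that reads only rankings.
A rule is \emph{group-strategyproof} if no set of agents can change their reports so that none of them loses and one gains.
Such a rule is truthful and non-bossy.
Indeed, if agent $i$ can change the bundle of agent $j$ while keeping her own, then $j$ strictly prefers one of the two outcomes, and the pair can move to it from the other.

The \emph{menu} of agent $i$ is $\F_i(\bc_{-i})=\{X_i(c_i,\bc_{-i}):c_i\text{ strict}\}$.

\begin{lemma}[Basic menu properties]\label{lem:menu}
In a truthful rule, $X_i(\bc)$ is the unique $c_i$-cheapest bundle of $\F_i(\bc_{-i})$.
If $c_i$ refines $z$, it is also a $z$-cheapest bundle of this menu.
No bundle of a menu properly contains another.
\end{lemma}
\begin{proof}
The first claim restates truthfulness, and the second follows from the first.
The third holds because every bundle of a menu is cheapest for some positive cost function.
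\end{proof}

We use fairness only through the following property.

\begin{definition}[Flexibility]
Let $q\ge2$ be an integer.
A menu $\F$ is \emph{$q$-flexible} if for every $S\subseteq M$ there is $Y\in\F$ with $|S\setminus Y|\ge\lfloor |S|/q\rfloor$.
A rule is $q$-flexible if all its menus are.
\end{definition}

Thus, if a menu is not $q$-flexible, there is a set $S$ with $|S|\ge q$ such that every bundle of the menu contains more than $(1-1/q)|S|$ chores of $S$.

\begin{lemma}[Fairness implies flexibility]\label{lem:flex}
Let $n\ge2$ and $\varepsilon>0$.
A truthful $(n-\varepsilon)$-MMS rule is $n\lceil1/\varepsilon\rceil$-flexible.
A truthful EF$\ell$ mechanism is $(\ell+2)$-flexible.
\end{lemma}
\begin{proof}
For the first claim, let $p=\lceil1/\varepsilon\rceil$ and $q=np$.
Fix a menu $\F$ and a set $S$.
Let $t=\lfloor|S|/q\rfloor$, and choose $S'\subseteq S$ of size $tq$.
The inequality $\min_{Y\in\F}c(Y)\le(n-\varepsilon)\mu(c)$ holds for all strict $c$, and hence by continuity for $c=\one_{S'}$.
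Since $\mu(\one_{S'})=tp$, some $Y\in\F$ satisfies $|Y\cap S'|\le(n-\varepsilon)tp\le tq-t$.
Therefore $|S\setminus Y|\ge t$.

For the second claim, let $q=\ell+2$ and suppose that a menu of agent $i$ fails on a set $S$.
Let her report a refinement of $\one_S$.
For any $j\ne i$ we get $|X_i\cap S|-|X_j\cap S|>(1-2/q)|S|\ge\ell$.
She then envies $j$ after the removal of any $\ell$ chores.
\end{proof}

\section{Ordinal Mechanisms}
\label{sec:ordinal}

In this section, we show that a truthful covering rule on many chores must have a menu that is not tame (Lemma~\ref{lem:hide}).
This step is used in both of our lower bounds.
We then show that flexible ordinal rules have only tame menus (Lemma~\ref{lem:ordinal-tame}), which proves Result~1.

\subsection{Forced Chores and Tame Menus}

\begin{definition}[Tameness]
A set $H\subseteq M$ is \emph{avoidable} in a menu $\F$ if some bundle of $\F$ is disjoint from $H$.
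In this case, the set of chores \emph{forced} by $H$ is
\[
\Phi(H)=\bigcap\{Y\in\F: Y\cap H=\emptyset\}.
\]
For a positive integer $\lambda$, the menu is \emph{$\lambda$-tame} if $|\Phi(H)|\le\lambda\cdot(|H|+1)$ for every avoidable $H$.
\end{definition}

The empty set is always avoidable.
If $H$ is avoidable, then $H+e$ is avoidable if and only if $e\notin\Phi(H)$.
Flexibility alone does not imply tameness.

\begin{example}\label{ex:blocks}
Let $\F$ be a partition of $M$ into $n\ge2$ blocks of equal size.
This menu is $2$-flexible.
Let $H$ contain one chore from each block except the last.
Then $|H|=n-1$, while $\Phi(H)$ is the whole last block and has size $m/n$.
\end{example}

\subsection{Hiding a Chore That Everyone Dislikes}

As a warm-up, consider two agents.
Choose at random a chore $e^*$ and two large sets $C_1,C_2$, all disjoint, from a much larger set $M$.
Agent $i$ dislikes $S_i=C_i+e^*$.
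The menu of agent $1$ depends only on $S_2$.
Given $S_2$, the chore $e^*$ is uniform in $S_2$, so it is unlikely to lie in the small set $\Phi(\emptyset)$.
The chores of $C_1$ are uniform in the huge set $M\setminus S_2$.
If we add them one at a time, each is unlikely to be forced by its predecessors.
Hence agent $1$ most likely avoids all of $S_1$.
The same holds for agent $2$, and then nobody takes $e^*$.
For $n$ agents we use one set of decoys for each subset of the agents.

\begin{lemma}[Hiding lemma]\label{lem:hide}
If every menu of a truthful covering rule for $n$ agents is $\lambda$-tame, then $m<(16^n\lambda)^{2^n}$.
\end{lemma}
\begin{proof}
Let $\Lambda=16^n\lambda$, and suppose that $m\ge\Lambda^{2^n}$.
For $0\le g\le n$, define $s_g=\Lambda^{2^{n-g}-1}$.
Then
\[
s_n=1,\qquad s_g=\Lambda\cdot s_{g+1}^2\quad(0\le g<n),\qquad m\ge\Lambda s_0\ge2^ns_0 .
\]
Choose a uniformly random partition $(C_G)_{G\subseteq N}$ of $M$ subject to $|C_G|=s_{|G|}$ for all $G\neq\emptyset$.
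The remaining part $C_\emptyset$ has size at least $s_0$.
Let $S_i=\bigcup_{G\ni i}C_G$.
For every $S\subseteq M$, fix in advance a strict cost $c^S$ that refines $\one_S$, and let agent $i$ report $c^{S_i}$.

Fix an agent $i$ and condition on $(S_j)_{j\ne i}$.
This determines her menu.
It is equivalent to conditioning on the \emph{pools}
\[
P_G=C_G\cup C_{G+i},\qquad G\subseteq N-i .
\]
Given the pools, the sets $C_{G+i}$ are independent, and each is a uniformly random subset of $P_G$ of size $s_{|G|+1}$.
We may therefore generate $S_i$ by drawing chores one at a time, without replacement, from the pools.
We do so in stages $g=n-1,n-2,\ldots,0$, where stage $g$ makes all draws from the pools with $|G|=g$.
There are $2^{n-1}$ pools, so at most $h_g=2^{n-1}s_{g+1}$ chores have been drawn by the end of stage $g$.

Consider a draw in stage $g$, and suppose that the set $H$ of previously drawn chores is avoidable.
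Since $|H|+1\le h_g$, tameness gives $|\Phi(H)|\le\lambda h_g$.
The new chore $e$ is uniform among more than $s_g$ candidates.
Hence $H+e$ fails to be avoidable with conditional probability at most $\lambda h_g/s_g$.
Stage $g$ has at most $h_g$ draws, so the first failure occurs in this stage with probability at most
\[
\frac{\lambda h_g^2}{s_g}=\frac{\lambda\cdot4^{n-1}}{\Lambda}=\frac1{4^{n+1}} .
\]

By a union bound over the $n$ stages and the $n$ agents, the probability that some $S_i$ is not avoidable in the menu of agent $i$ is at most $n^2/4^{n+1}<1$.
Fix a partition for which every $S_i$ is avoidable.
By Lemma~\ref{lem:menu}, every agent $i$ receives a bundle disjoint from $S_i$.
The single chore of $C_N$ lies in every $S_i$, so it belongs to no bundle.
This contradicts the assumption that the rule is covering.
\end{proof}

\subsection{The Lower Bound}

In a truthful ordinal rule, one bundle is optimal for all costs that share a ranking.
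This is the property of matroid bases studied by Gale~\cite{Gal68}, but we need only the following direct consequence.

\begin{lemma}\label{lem:ordinal-tame}
Every menu of a truthful, ordinal, and $q$-flexible rule is $q$-tame.
\end{lemma}
\begin{proof}
Let $H$ be avoidable in a menu $\F$, and let $U=\Phi(H)$.
Note that $U\cap H=\emptyset$.
Choose a strict $b$ under which the chores of $H$ are the most costly and those of $U$ come next.
For small $\eta>0$, the reports $\one_H+\eta b$ and $\one_{H\cup U}+\eta b$ are strict and rank the chores as $b$ does.
They therefore yield the same bundle $X$.

By Lemma~\ref{lem:menu}, the first report shows that $X\cap H=\emptyset$, and hence $U\subseteq X$.
By flexibility, some $Y\in\F$ has $|U\setminus Y|\ge\lfloor|U|/q\rfloor$.
The second report then shows that
\[
|U|=|X\cap(H\cup U)|\le|Y\cap(H\cup U)|\le|H|+|U|-\lfloor|U|/q\rfloor .
\]
Thus $\lfloor|U|/q\rfloor\le|H|$, which gives $|U|<q\cdot(|H|+1)$.
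\end{proof}

\begin{theorem}\label{thm:ordinal}
Let $n,q\ge2$ and $m\ge(16^nq)^{2^n}$.
No truthful ordinal covering rule is $q$-flexible.
In particular, for $q=n\lceil1/\varepsilon\rceil$, no truthful ordinal mechanism is $(n-\varepsilon)$-MMS.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:ordinal-tame}, the menus of such a rule would be $q$-tame, contradicting Lemma~\ref{lem:hide}.
The second statement follows from Lemma~\ref{lem:flex}.
\end{proof}

\section{Non-Bossy Mechanisms}
\label{sec:nonbossy}

A cardinal mechanism may use menus like the one in Example~\ref{ex:blocks}.
We show that, in a non-bossy mechanism, any such menu allows us to remove its owner and obtain an equally flexible mechanism for the other agents.

\subsection{Reports That Favor a Bundle}

A strict cost $d$ \emph{favors} a bundle $B$ if $d(e)>d(B)$ for every chore $e\notin B$.
Every bundle is favored by some strict cost, for example by any refinement of $\one_{M\setminus B}$.
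The notion is the analogue for chores of ``strong desire'' in~\cite{ABCM17}.
The next lemma is a case of the standard monotonicity property of truthful non-bossy rules; see, e.g.,~\cite{Sve99}.

\begin{lemma}\label{lem:favor}
Consider a truthful rule.
\begin{enumerate}
\item[(a)] If $B\in\F_i(\bc_{-i})$ and $d_i$ favors $B$, then $X_i(d_i,\bc_{-i})=B$.
\item[(b)] Suppose that the rule is also non-bossy and $\bX(\bc)=\bA$. If each agent $j$ in some set switches to a report that favors $A_j$, then the output remains $\bA$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the bundle $Y$ that agent $i$ receives satisfies $d_i(Y)\le d_i(B)$, so $Y\subseteq B$.
Lemma~\ref{lem:menu} gives $Y=B$.
For (b), switch the reports one at a time.
At each step the switching agent keeps her bundle by (a), and so the whole output is unchanged.
\end{proof}

\subsection{A Bundle That Stays on the Menu}

For a cone $T\subseteq\R^M$, let $T^*=\{z:z\cdot v\ge0\text{ for all }v\in T\}$ be its dual.
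We use two standard facts about finitely generated cones~\cite[Chapters 7 and 8]{Sch86}.
\begin{enumerate}
\item[(C1)] If $T_1^*\subseteq T_2^*$, then $T_2\subseteq T_1$.
\item[(C2)] If $T$ contains no line, then it is generated by its extreme rays. Moreover, every generating set of $T$ contains a nonzero vector of each extreme ray.
\end{enumerate}

The following lemma is the key step.
It finds a single bundle that discards many chores and is available against a large family of reports of the other agents.

\begin{lemma}[Persistent bundle]\label{lem:persistent}
Consider a truthful, non-bossy, and $q$-flexible rule, and an integer $s\ge1$.
Suppose that some menu of agent $k$ is not $qs$-tame.
Then there are an output $\bA$ of the rule and a bundle $Y$ with $|A_k\setminus Y|>s$ such that $Y\in\F_k(\bd_{-k})$ whenever $d_j$ favors $A_j$ for every $j\ne k$.
\end{lemma}
\begin{proof}
Let $\F_k(\bc_{-k})$ be the menu in question.
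Let $H$ be avoidable in it, with $U=\Phi(H)$ and $|U|>qs\cdot(|H|+1)$.
Choose $c_k$ refining $\one_H$, and let $\bA=\bX(\bc)$.
Then
\[
A_k\cap H=\emptyset\qquad\text{and}\qquad U\subseteq A_k .
\]
Let $\D$ be the nonempty set of profiles $\bd_{-k}$ in which every $d_j$ favors $A_j$.
By Lemma~\ref{lem:favor}(b), we have $\bX(c_k,\bb_{-k})=\bA$ for every $\bb_{-k}\in\D\cup\{\bc_{-k}\}$.
For each such $\bb_{-k}$, let $T(\bb_{-k})$ be the cone generated by the unit vectors and the vectors
\[
\one_B-\one_{A_k},\qquad B\in\F_k(\bb_{-k}).
\]
Its dual $T(\bb_{-k})^*$ consists of the $z\in\R^M_{\ge0}$ for which $A_k$ is a $z$-cheapest bundle of $\F_k(\bb_{-k})$.

\medskip\noindent\textbf{Step 1: the cone is the same throughout $\D$.}
Let $\bb_{-k}\in\D\cup\{\bc_{-k}\}$ and $\bd_{-k}\in\D$.
We claim that $T(\bb_{-k})^*\subseteq T(\bd_{-k})^*$.

First let $z\in T(\bb_{-k})^*$ be strict.
Then $X_k(z,\bb_{-k})=A_k=X_k(c_k,\bb_{-k})$, and non-bossiness gives $\bX(z,\bb_{-k})=\bA$.
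By Lemma~\ref{lem:favor}(b), we also have $\bX(z,\bd_{-k})=\bA$.
Hence $z\in T(\bd_{-k})^*$.
Now let $z\in T(\bb_{-k})^*$ be arbitrary.
Since $c_k\in T(\bb_{-k})^*$, the vector $z+\eta c_k$ is a strict member of this cone for all small $\eta>0$.
It thus belongs to the closed cone $T(\bd_{-k})^*$, and so does its limit $z$.

By (C1), the claim gives $T(\bd_{-k})\subseteq T(\bb_{-k})$.
Consequently, $T(\bd_{-k})$ is one and the same cone $T$ for all $\bd_{-k}\in\D$, and $T\subseteq T(\bc_{-k})$.

\medskip\noindent\textbf{Step 2: an extreme ray determines a common bundle.}
The vector $c_k$ has a positive inner product with every nonzero generator of $T$, so $T$ contains no line.
Let $z=s\cdot\one_H+\one_U$.
For every bundle $B$,
\begin{equation}\label{eq:z}
z\cdot(\one_B-\one_{A_k})=s\cdot|B\cap H|-|U\setminus B| .
\end{equation}
Take any $\bd_{-k}\in\D$.
By flexibility, some $B\in\F_k(\bd_{-k})$ has $|U\setminus B|\ge\lfloor|U|/q\rfloor\ge s\cdot(|H|+1)$, which makes \eqref{eq:z} negative.
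By (C2), $T$ has an extreme ray $\rho$ on whose nonzero vectors $z$ is negative.
Since $z\ge0$, this ray contains no unit vector.

By (C2) again, for \emph{every} $\bd_{-k}\in\D$ there is a bundle $B\in\F_k(\bd_{-k})$ such that $\one_B-\one_{A_k}$ is a nonzero vector of $\rho$.
A ray contains at most one nonzero vector with entries in $\{-1,0,1\}$.
Hence this bundle is the same for all $\bd_{-k}\in\D$, and we call it $Y$.
By \eqref{eq:z},
\begin{equation}\label{eq:edge}
|U\setminus Y|>s\cdot|Y\cap H| .
\end{equation}

\medskip\noindent\textbf{Step 3: the bundle discards many chores.}
Let $z'=|U|\cdot\one_H+\one_U$.
Every bundle of $\F_k(\bc_{-k})$ either meets $H$ or contains $U$, so its $z'$-cost is at least $|U|=z'(A_k)$.
Thus $z'\in T(\bc_{-k})^*$.
Since $\one_Y-\one_{A_k}\in T\subseteq T(\bc_{-k})$, we obtain
\[
|U|\cdot|Y\cap H|\ge|U\setminus Y| .
\]
The right-hand side is positive by \eqref{eq:edge}, so $|Y\cap H|\ge1$.
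Applying \eqref{eq:edge} once more gives $|A_k\setminus Y|\ge|U\setminus Y|>s$.
\end{proof}

\subsection{Removing an Agent}

We now use that the bundles of a mechanism are disjoint.
No other agent holds a chore of $A_k$ in $\bA$.
Each of them can therefore put arbitrary dominant costs on these chores and still favor her own bundle.

\begin{lemma}\label{lem:remove}
Consider a truthful, non-bossy, and $q$-flexible mechanism for $n\ge2$ agents, and an integer $s\ge1$.
If some menu is not $qs$-tame, then there is a truthful, non-bossy, and $q$-flexible mechanism for $n-1$ agents and $s$ chores.
\end{lemma}
\begin{proof}
Take $k$, $\bA$, and $Y$ from Lemma~\ref{lem:persistent}, and choose $W\subseteq A_k\setminus Y$ with $|W|=s$.
Fix a report $d_k$ that favors $Y$.
For each $j\ne k$, fix a strict cost $b_j$ that favors $A_j$.

We define a mechanism $\bX'$ for the agents $N-k$ and the chores $W$.
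Given a strict cost $w_j$ on $W$, extend it by zero to $M$ and set
\[
d_j=w_j+\eta b_j .
\]
Here $\eta>0$ depends only on $j$ and $w_j$, and is so small that $d_j$ compares bundles first by $w_j$ and then by $b_j$.
Since $A_j\cap W=\emptyset$, every $e\notin A_j$ satisfies $d_j(e)\ge\eta b_j(e)>\eta b_j(A_j)=d_j(A_j)$.
Thus $d_j$ favors $A_j$.
Define
\[
X'_j(\bw)=X_j(\bd)\cap W,\qquad j\ne k .
\]
By Lemma~\ref{lem:persistent} and Lemma~\ref{lem:favor}(a), agent $k$ receives $Y$ at $\bd$.
As $Y\cap W=\emptyset$, the sets $X'_j(\bw)$ partition $W$.

To check the three properties, fix $j\ne k$ and $\bw_{-j}$, and let $\F=\F_j(\bd_{-j})$.
\begin{itemize}
\item \textbf{Truthfulness.}
The set $X'_j(\bw)$ is the $w_j$-cheapest member of $\{B\cap W:B\in\F\}$, and this family does not depend on $w_j$.
\item \textbf{Non-bossiness.}
The full bundle $X_j(\bd)$ is the $b_j$-cheapest $B\in\F$ with $B\cap W=X'_j(\bw)$.
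A change of $w_j$ that preserves $X'_j(\bw)$ therefore preserves $X_j(\bd)$.
It then preserves $\bX(\bd)$, and hence $\bX'(\bw)$.
\item \textbf{Flexibility.}
For $S\subseteq W$, some $B\in\F$ has $|S\setminus B|\ge\lfloor|S|/q\rfloor$.
If $w_j$ refines $\one_S$, then $|S\setminus X'_j(\bw)|\ge|S\setminus B|$.\qedhere
\end{itemize}
\end{proof}

\subsection{Completing the Proof}

\begin{theorem}\label{thm:nonbossy}
Let $n,q\ge2$ and $m\ge q^{2^{n^2+n}}$.
No truthful non-bossy mechanism is $q$-flexible.
In particular, for $q=n\lceil1/\varepsilon\rceil$, no truthful non-bossy mechanism, and no group-strategyproof mechanism, is $(n-\varepsilon)$-MMS.
\end{theorem}
\begin{proof}
Fix $q$, and define $m_1=q$ and $m_r=(16^r\cdot q\cdot m_{r-1})^{2^r}$ for $r\ge2$.
We show by induction that no truthful non-bossy mechanism for $r$ agents and at least $m_r$ chores is $q$-flexible.

For $r=1$, the only menu is $\{M\}$, which is not $q$-flexible when $|M|\ge q$.
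Let $r\ge2$, and suppose that such a mechanism exists.
By Lemma~\ref{lem:hide}, some menu is not $(q\cdot m_{r-1})$-tame.
Lemma~\ref{lem:remove} with $s=m_{r-1}$ then contradicts the induction hypothesis.

It remains to bound $a_r=\log_q m_r$.
We have $a_1=1$ and, since $q\ge2$, also $a_r\le2^r(4r+1+a_{r-1})$.
For $r\ge2$ we have $4r+1+2^{r^2-r}\le2^{r^2}$.
Induction gives $a_r\le2^{r^2+r}$, which proves the first statement.
The second follows from Lemma~\ref{lem:flex}.
\end{proof}

Taking $q=\ell+2$ in Theorems~\ref{thm:ordinal} and~\ref{thm:nonbossy}, and applying Lemma~\ref{lem:flex}, gives the corresponding statement for envy.

\begin{corollary}\label{cor:ef}
For all $n\ge2$ and $\ell\ge0$, and all sufficiently large $m$, no truthful mechanism that is ordinal or non-bossy is EF$\ell$.
\end{corollary}

\section{Limitations of the Lower Bounds}
\label{sec:limit}

The argument of Section~\ref{sec:ordinal} ends with a chore that nobody takes, and never uses that the bundles are disjoint.
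We show that no argument of this kind can prove the bound $n$ for all truthful mechanisms.
The construction selects thresholds by a hat-guessing strategy, an idea that Aggarwal et al.~\cite{AFG+05} used to derandomize auctions.

Let $M=[m]$.
For $t\in[m+1]$, define $L_t=\{e\in M:e\le t\}$ and $R_t=\{e\in M:e\ge t\}$.
The \emph{pivot} $p_i$ of agent $i$ is the largest $t\in[m]$ with $c_i(L_t)\le c_i(R_t)$, which exists because $t=1$ qualifies.
The difference $c_i(L_t)-c_i(R_t)$ increases with $t$.
Hence the cheaper of $L_t$ and $R_t$ is $L_t$ if $t\le p_i$, and $R_t$ otherwise.

Split nine of the agents into teams $N_1,N_2,N_3$ of size three, and seat each team around a table.
For each team, label the other two teams $0$ and $1$.

\SetAlgorithmName{Rule}{Rule}{List of Rules}
\begin{algorithm}[ht]
\caption{A truthful covering rule}
\label{alg:cover}
\KwIn{Reported cost functions $\bc$}
Sort each team $N_a$ by pivot, breaking ties by index, and let $\theta_a$ be its median pivot\;
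\For{each team $N_a$ and each $i\in N_a$}{
Set $\beta_i\gets1$ if the left neighbor of $i$ precedes her right neighbor in the sorted order, and $\beta_i\gets0$ otherwise\;
Let $i$ \emph{consult} the other team $N_b$ that has label $\beta_i$\;
Set $t_i\gets\theta_b+1$ if $a<b$, and $t_i\gets\theta_b$ if $a>b$\;
Set $X_i\gets L_{t_i}$ if $t_i\le p_i$, and $X_i\gets R_{t_i}$ otherwise\;
}
Give the empty bundle to every remaining agent\;
\KwOut{Bundles $\bX$, which may overlap}
\end{algorithm}

\begin{theorem}\label{thm:cover}
For every $n\ge9$ and every $m$, Rule~\ref{alg:cover} is truthful, covering, and $(n+1)/2$-MMS.
\end{theorem}
\begin{proof}
The threshold $t_i$ does not depend on the report of agent $i$, and she receives the cheaper of $L_{t_i}$ and $R_{t_i}$.
Hence the rule is truthful.
These two bundles share at most one chore, so
\[
c_i(X_i)\le\frac{c_i(M)+\max_e c_i(e)}2\le\frac{n+1}2\cdot\mu(c_i).
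\]

It remains to show that the bundles cover $M$.
Let $(x,y,z)$ be the sorted order of a team.
Depending on the seating, $(\beta_x,\beta_y,\beta_z)$ is either $(1,0,1)$ or $(0,1,0)$.
Thus the first two members consult different teams, and so do the last two.

Name the teams $N_a,N_b,N_u$ so that $(\theta_a,a)<(\theta_b,b)<(\theta_u,u)$ lexicographically.
One of the first two members of $N_a$, say $i$, consults $N_b$.
If $a<b$, then $t_i=\theta_b+1>\theta_a$.
If $a>b$, then $t_i=\theta_b>\theta_a$.
In both cases $t_i>\theta_a\ge p_i$, so $X_i=R_{t_i}\supseteq R_{\theta_b+1}$.

Similarly, one of the last two members of $N_u$, say $j$, consults $N_b$.
If $u>b$, then $t_j=\theta_b\le\theta_u$.
If $u<b$, then $t_j=\theta_b+1\le\theta_u$.
In both cases $t_j\le\theta_u\le p_j$, so $X_j=L_{t_j}\supseteq L_{\theta_b}$.
Therefore $X_i\cup X_j=M$.
\end{proof}

\section{Conclusion and Open Problems}

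We have shown that the best MMS ratio of deterministic truthful mechanisms for additive chores is exactly $n$, both among ordinal mechanisms and among non-bossy mechanisms.
In these classes, the constant guarantees of~\cite{LTWZ26} cannot be derandomized, and the guarantee of~\cite{ALW24} cannot be replaced by any nontrivial bound independent of $m$.

The main remaining question is whether the bound $n$ holds for mechanisms that are both cardinal and bossy.
By Lemma~\ref{lem:hide}, a better mechanism would need menus in which avoiding a few chores forces very many.
By Theorem~\ref{thm:cover}, a proof of the bound would need to use that no chore is assigned twice.

The dependence on $m$ is also open.
Take $\varepsilon=1$, and let $m$ grow with $n$ as in our theorems.
The lower bounds are then $\Omega(\log\log m)$ for ordinal mechanisms and $\Omega(\sqrt{\log\log m})$ for non-bossy mechanisms, against the upper bound $O(\log(m/n))$.
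Our theorems say nothing when $m$ is polynomial in $n$.

\section*{Declaration for the Use of AI}
This paper, including its proofs, was written by an AI system and has not been refereed.

\begin{thebibliography}{LTWZ26}

\bibitem[ABCM17]{ABCM17}
G.~Amanatidis, G.~Birmpas, G.~Christodoulou, and E.~Markakis.
Truthful allocation mechanisms without payments: Characterization and implications on fairness.
In \emph{EC}, 2017.

\bibitem[AFG+05]{AFG+05}
G.~Aggarwal, A.~Fiat, A.~V. Goldberg, J.~D. Hartline, N.~Immorlica, and M.~Sudan.
Derandomization of auctions.
In \emph{STOC}, 2005.

\bibitem[ALW24]{ALW24}
H.~Aziz, B.~Li, and X.~Wu.
Approximate and strategyproof maximin share allocation of chores with ordinal preferences.
\emph{Mathematical Programming}, 203, 2024. arXiv:2012.13884.

\bibitem[ARSW17]{ARSW17}
H.~Aziz, G.~Rauchecker, G.~Schryen, and T.~Walsh.
Algorithms for max-min share fair allocation of indivisible chores.
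In \emph{AAAI}, 2017.

\bibitem[BF26]{BF26}
M.~Babaioff and G.~Frosh.
On the limitations of truthful maximin share approximation.
arXiv:2611.41740, 2026.

\bibitem[BFM26]{BFM26}
M.~Babaioff, U.~Feige, and N.~Manaker Morag.
Truthful-in-expectation mechanisms for MMS approximation.
In \emph{FOCS}, 2026. arXiv:2604.27211.

\bibitem[BM25]{BM25}
M.~Babaioff and N.~Manaker Morag.
On truthful mechanisms without Pareto-efficiency: Characterizations and fairness.
In \emph{EC}, 2025. arXiv:2411.11131.

\bibitem[BT25]{BT25}
X.~Bu and B.~Tao.
Truthful and almost envy-free mechanism of allocating indivisible goods: The power of randomness.
In \emph{FOCS}, 2025.

\bibitem[Bud11]{Bud11}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119(6), 2011.

\bibitem[FH23]{FH23}
U.~Feige and X.~Huang.
On picking sequences for chores.
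In \emph{EC}, 2023.

\bibitem[Gal68]{Gal68}
D.~Gale.
Optimal assignments in an ordered set: An application of matroid theory.
\emph{Journal of Combinatorial Theory}, 4(2), 1968.

\bibitem[HS23]{HS23}
X.~Huang and E.~Segal-Halevi.
A reduction from chores allocation to job scheduling.
In \emph{EC}, 2023.

\bibitem[LTW+25]{LTW+25}
B.~Li, B.~Tao, F.~Wang, X.~Wu, M.~Yang, and S.~Zhou.
When is truthfully allocating chores no harder than goods?
In \emph{SAGT}, 2025. arXiv:2505.01629.

\bibitem[LTWZ26]{LTWZ26}
Z.~Lin, B.~Tao, X.~Wu, and Y.~Zhang.
Truthful-in-expectation MMS allocations for chores.
arXiv:2609.35280, 2026.

\bibitem[MTW26]{MTW26}
M.~Ma, B.~Tao, and F.~Wang.
Truthful-in-expectation mechanism with constant maximin-share guarantee.
arXiv:2609.35670, 2026.

\bibitem[P\'ap00]{Pap00}
S.~P\'apai.
Strategyproof assignment by hierarchical exchange.
\emph{Econometrica}, 68(6), 2000.

\bibitem[Sch86]{Sch86}
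A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\bibitem[SS81]{SS81}
M.~A. Satterthwaite and H.~Sonnenschein.
Strategy-proof allocation mechanisms at differentiable points.
\emph{Review of Economic Studies}, 48(4), 1981.

\bibitem[Sve99]{Sve99}
L.-G. Svensson.
Strategy-proof allocation of indivisible goods.
\emph{Social Choice and Welfare}, 16(4), 1999.

\end{thebibliography}

\appendix

\section{Non-Bossy Mechanisms for Goods}
\label{app:goods}

Here the items are goods, and each agent maximizes a strict additive valuation $v_i$.
A mechanism partitions all goods among the agents.
It is EF$\ell$ if any envy can be eliminated by removing at most $\ell$ goods from the envied bundle.
In this setting, polynomially many items suffice for the impossibility.

\begin{theorem}\label{thm:goods}
Let $n\ge2$, $\ell\ge0$, $q=n(\ell+1)$, and $m\ge(256nq^2)^4$.
No deterministic truthful non-bossy mechanism for goods is EF$\ell$.
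\end{theorem}
\begin{proof}
Suppose that $\bX$ is such a mechanism.
Read the valuations as costs, and define a rule for chores by $\overline X_i=M\setminus X_i$.
This rule is truthful and non-bossy.

We first show that it is $q$-flexible.
Otherwise, there are an agent $i$, reports of the others, and a set $S$ with $|S|\ge q$ such that she always receives fewer than $|S|/q$ goods of $S$.
Let her report a refinement of $\one_S$.
Some agent $j$ then satisfies
\[
|X_j\cap S|-|X_i\cap S|>\frac{|S|}q\cdot\left(\frac{q-1}{n-1}-1\right)\ge\frac{q-n}{n-1}\ge\ell,
\]
which violates EF$\ell$.

Next, fix the reports of agents $3,\ldots,n$.
Since $X_1\cap X_2=\emptyset$, the pair $(\overline X_1,\overline X_2)$ is a truthful covering rule for two agents.
By Lemma~\ref{lem:hide}, one of its menus is not $nq^2$-tame.
This is also a menu of $\overline{\bX}$.
Apply Lemma~\ref{lem:persistent} to $\overline{\bX}$ with $s=nq$, and let $k$, $\bA$, and $Y$ be as in the lemma.
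The sets $M\setminus A_i$ partition $M$, so every element of $A_k\setminus Y$ lies outside $A_j$ for some $j\ne k$.
Hence there are $j\ne k$ and $W\subseteq A_k\setminus Y$ with $|W|=q$ and $W\cap A_j=\emptyset$.

Let agent $k$ report a valuation that favors $Y$, and let every other agent $i$ report one that favors $A_i$.
As in Lemma~\ref{lem:remove}, we may choose the report of agent $j$ so that it also refines $\one_W$.
Then $\overline X_k=Y$, so agent $k$ receives all of $W$.
By flexibility and Lemma~\ref{lem:menu}, agent $j$ receives at least one good of $W$, a contradiction.
\end{proof}

\end{document}
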